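\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Short Proof of the Khezeli--Chen Outer Bounds for Broadcast Channels with Correlated Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the necessary conditions of Khezeli and Chen for the lossy source broadcast problem, including the cardinality bounds, and of the two resulting outer bounds on the admissible source region. Their first condition compares ten sums of conditional mutual informations. We show that the individual terms can be compared directly, up to the increment of a nonnegative potential shared by the two receivers. The increments cancel in each sum, so the induction in the original proof is not needed.
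\end{abstract}

\section{Introduction}

Consider an i.i.d.\ source $\{S(t)\}_{t=1}^\infty$ with marginal $p_S$ and a discrete memoryless broadcast channel $p_{Y_1,Y_2|X}$. A code consists of an encoder, which turns $S^m=(S(1),\dots,S(m))$ into a channel input $X^n$, and two decoders, the $i$th of which turns $Y_i^n$ into a reconstruction $\hat S_i^m$. Each of the three may use private randomness. The bandwidth expansion ratio of the code is $\rho=n/m$. All alphabets, including those of auxiliary variables, are finite, and logarithms are to base 2.

\begin{definition}
Given distortion measures $w_i:\mathcal S\times\hat{\mathcal S}_i\to[0,\infty)$, the pair $(d_1,d_2)$ is \emph{achievable under bandwidth constraint $\kappa$} if for each $\epsilon>0$ some code has $\rho\le\kappa+\epsilon$ and
\[
\frac1m\sum_{t=1}^m\mathbb E[w_i(S(t),\hat S_i(t))]\le d_i+\epsilon,\qquad i=1,2.
\]
\end{definition}

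When $S=(S_1,S_2)$ and receiver $i$ must recover $S_i$, one obtains the problem of broadcasting correlated sources.

\begin{definition}
The distribution $p_{(S_1,S_2)}$ is \emph{admissible under bandwidth constraint $\kappa$} if $(0,0)$ is achievable for $w_i((s_1,s_2),\hat s_i)=\mathbb I(s_i\ne\hat s_i)$. These distributions form the \emph{admissible source region}.
\end{definition}

The classical inner bound on this region is due to Han and Costa \cite{HC87}, with a correction in \cite{KN09}. Following the outer bounds of Kramer, Liang, and Shamai \cite{KLS09} and of Gohari and Anantharam \cite{GA14}, Khezeli and Chen \cite{KC15} proved two necessary conditions for the lossy problem. The first yields a strict improvement of the Gohari--Anantharam bound. The second settles the case of sources that are conditionally independent given their common part. Later converses use a separation theorem with receiver side information \cite{KC16}, or treat any number of receivers \cite{YLL18}, but they establish different conditions. We know of no proof of the full first condition other than the original one.

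That proof has three parts. Sums of conditional mutual informations are bounded by a backward induction, which carries two equivalent hypotheses and distinguishes the two receivers at each step. An equivalence quoted from \cite{NEG07} then brings $S$ and $X$ into the inequalities. Finally, the alphabets are reduced by examining weighted sums of the constraints of two ten-dimensional regions.

Here the induction is replaced by one inequality for a single term (Lemma~\ref{lem:potential}). The quoted equivalence is avoided by treating $S$ as a fourth auxiliary variable. The cardinality bounds come from one expansion over the vertices of a product of polytopes, followed by the support lemma. Our proof of the second condition is a condensed form of the one in \cite{KC15}.

The ingredients have earlier sources. The virtual channel, the choice of auxiliary variables, and the estimate in Lemma~\ref{lem:source} come from \cite{KC15}. The identity behind Lemma~\ref{lem:potential} is the entropy form of the Csisz\'ar sum identity. A nonnegative shift common to two output entropies already occurs in the entropy characterization problem \cite{KM77}, \cite[Ch.~15]{CK11}, and the telescoping proof is that of Kramer \cite{Kramer11}. The idea of reducing two alphabets at extreme points and convexifying with the third is Nair's, as reported in \cite[App.~B]{KC15}; see also \cite{Nair11}. What we add is the use of the shift as a potential on sets of auxiliary variables, and the shorter proof that results.

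Section~\ref{sec:virtual} sets up the comparison of channels, and Section~\ref{sec:review} states the two standard results that we quote. Sections~\ref{sec:I} and~\ref{sec:II} treat the two necessary conditions and their outer bounds. Section~\ref{sec:conclusion} concludes.

\section{The Virtual and Physical Channels of a Code}\label{sec:virtual}

Fix a code. Let $T$ and $Q$ be uniform on $\{1,\dots,m\}$ and $\{1,\dots,n\}$, independent of each other and of everything else, and put
\[
S=S(T),\qquad \hat S_i=\hat S_i(T),\qquad X=X(Q),\qquad Y_i=Y_i(Q).
\]
We call $p_{\hat S_1,\hat S_2|S}$ the \emph{virtual channel} of the code and $p_X$ its \emph{input distribution}. The distortions of the code are $\mathbb E[w_i(S,\hat S_i)]$.

Given a \emph{test channel} $p_{U_0,\dots,U_L|S}$, pass each $S(t)$ through an independent copy of it to obtain $U_0(t),\dots,U_L(t)$, and put $U_l=U_l(T)$. Then $(U_0,\dots,U_L,S,\hat S_1,\hat S_2)$ has distribution $p_{U_0,\dots,U_L|S}\,p_S\,p_{\hat S_1,\hat S_2|S}$. For $\mathcal A\subseteq\{0,\dots,L\}$ write $U_{\mathcal A}=(U_l)_{l\in\mathcal A}$, with $U_\emptyset$ constant. Other families of variables are indexed in the same way.

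\begin{lemma}\label{lem:source}
For all $\mathcal A,\mathcal B\subseteq\{0,\dots,L\}$ and $i=1,2$,
\[
m\,I(U_{\mathcal B};\hat S_i|U_{\mathcal A})\le I(U^m_{\mathcal B};Y_i^n|U^m_{\mathcal A}).
\]
\end{lemma}
\begin{IEEEproof}
The test variables are i.i.d.\ over time, so $H(U^m_{\mathcal B}|U^m_{\mathcal A})=mH(U_{\mathcal B}|U_{\mathcal A})$. By data processing and removal of conditioning,
\[
H(U^m_{\mathcal B}|U^m_{\mathcal A},Y_i^n)\le\sum_{t=1}^mH(U_{\mathcal B}(t)|U_{\mathcal A}(t),\hat S_i(t))\le mH(U_{\mathcal B}|U_{\mathcal A},\hat S_i).
\]
Subtract.
\end{IEEEproof}

Suppose now that $(d_1,d_2)$ is achievable, and choose codes for a sequence $\epsilon_k\to0$. By compactness we may assume that their virtual channels and input distributions converge. We call the limits a \emph{limiting pair}. This pair is chosen before any test channel, and it satisfies $\mathbb E[w_i(S,\hat S_i)]\le d_i$, $i=1,2$.

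\section{Review of Two Standard Results}\label{sec:review}

Let $\mathcal C(p_{Y_1,Y_2|X})$ be the capacity region for a common message of rate $R_0$ and private messages of rates $R_1,R_2$. It is compact and convex and contains the origin. If $n$ channel uses are regarded as one, the region is multiplied by $n$.

\emph{Marton's inner bound} \cite{Marton79}, \cite[Theorem~1]{GP80}. For any $p_X$ and $p_{V_0,V_1,V_2|X}$, the capacity region contains every $(R_0,R_1,R_2)\in\mathbb R_+^3$ with
\begin{equation}\label{eq:marton}
\begin{aligned}
R_0&\le\min_{j}I(V_0;Y_j),\\
R_0+R_i&\le I(V_0,V_i;Y_i),\qquad i=1,2,\\
R_0+R_1+R_2&\le\min_jI(V_0;Y_j)+I(V_1;Y_1|V_0)+I(V_2;Y_2|V_0)-I(V_1;V_2|V_0).
\end{aligned}
\end{equation}
The union of these sets over $p_{V_0,V_1,V_2|X}$ is denoted by $\mathcal C_{\sf in}(p_X,p_{Y_1,Y_2|X})$. This result is needed only in Section~\ref{sec:II}.

\emph{The support lemma} \cite[App.~C]{EGK11}. If $g$ is a continuous map from a probability simplex to $\mathbb R^d$, then every convex combination of values of $g$ is a convex combination of at most $d$ values of $g$.

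\section{Approach I: Comparison up to a Potential}\label{sec:I}

\subsection{The Lossy Problem}

The following lemma, proved in Appendix~\ref{app:potential}, compares the two channels one term at a time.

\begin{lemma}\label{lem:potential}
Fix a code, with its virtual channel and input distribution $p_X$. For every $p_{U_0,\dots,U_L|S}$ there are a test channel $p_{V_0,\dots,V_L|X}$ and numbers $\phi(\mathcal A)\ge0$, with $\phi(\emptyset)=0$, such that
\begin{equation}\label{eq:potential}
I(U_{\mathcal B};\hat S_i|U_{\mathcal A})\le\rho\,I(V_{\mathcal B};Y_i|V_{\mathcal A})+\phi(\mathcal A)-\phi(\mathcal B)
\end{equation}
for all $\mathcal A\subseteq\mathcal B\subseteq\{0,\dots,L\}$ and $i=1,2$.
\end{lemma}

The potential $\phi$ does not depend on $i$. We may therefore add \eqref{eq:potential} along any chain $\emptyset=\mathcal B_0\subseteq\mathcal B_1\subseteq\dots\subseteq\mathcal B_r$, using an arbitrary receiver $a(l)$ at step $l$. The potential contributes $-\phi(\mathcal B_r)\le0$, and so
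\begin{equation}\label{eq:chain}
\sum_{l=1}^rI(U_{\mathcal B_l};\hat S_{a(l)}|U_{\mathcal B_{l-1}})\le\rho\sum_{l=1}^rI(V_{\mathcal B_l};Y_{a(l)}|V_{\mathcal B_{l-1}}).
\end{equation}
This is \cite[Lemma~1]{KC15} in full generality, with $\mathcal B_l$ the union of the first $l$ index sets there. Ten such chains give the main theorem, whose proof is in Appendix~\ref{app:main}.

\begin{theorem}[{\cite[Theorem~1]{KC15}}]\label{thm:main}
Let $(d_1,d_2)$ be achievable under bandwidth constraint $\kappa$. Then there are $p_{\hat S_1,\hat S_2|S}$, with $\mathbb E[w_i(S,\hat S_i)]\le d_i$ for $i=1,2$, and $p_X$ with the following property. For every $p_{U_0,U_1,U_2|S}$ there is $p_{V_0,V_1,V_2|X}$ such that, under $p_{U_0,U_1,U_2|S}\,p_S\,p_{\hat S_1,\hat S_2|S}$ and $p_{V_0,V_1,V_2|X}\,p_X\,p_{Y_1,Y_2|X}$, and for both $(i,j)=(1,2)$ and $(i,j)=(2,1)$,
\begin{subequations}\label{eq:ten}
\begin{align}
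I(U_0;\hat S_i)&\le\kappa I(V_0;Y_i),\label{eq:a}\\
I(U_0,U_i;\hat S_i)&\le\kappa I(V_0,V_i;Y_i),\label{eq:b}\\
I(U_0;\hat S_j)+I(U_i;\hat S_i|U_0)&\le\kappa[I(V_0;Y_j)+I(V_i;Y_i|V_0)],\label{eq:c}\\
I(U_0,U_i;\hat S_i)+I(S;\hat S_j|U_0,U_i)&\le\kappa[I(V_0,V_i;Y_i)+I(X;Y_j|V_0,V_i)],\label{eq:d}\\
I(U_0;\hat S_j)+I(U_i;\hat S_i|U_0)+I(S;\hat S_j|U_0,U_i)&\le\kappa[I(V_0;Y_j)+I(V_i;Y_i|V_0)\nonumber\\
&\qquad+I(X;Y_j|V_0,V_i)].\label{eq:e}
\end{align}
\end{subequations}
The property is unchanged by the restrictions $|\mathcal U_0|,|\mathcal U_1|,|\mathcal U_2|\le|\mathcal S|$, $|\mathcal V_0|\le|\mathcal X|+5$, and $|\mathcal V_1|,|\mathcal V_2|\le|\mathcal X|$.
\end{theorem}

\subsection{The First Outer Bound on the Admissible Source Region}

\begin{theorem}[{\cite[Theorem~3]{KC15}}]\label{thm:outerI}
If $p_{(S_1,S_2)}$ is admissible under bandwidth constraint $\kappa$, then there is $p_X$ such that, for every $p_{U|(S_1,S_2)}$, some $p_{V_0,V_1,V_2|X}$ satisfies \eqref{eq:a}--\eqref{eq:e} with the left sides replaced, in order, by
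\[
I(U;S_i),\quad H(S_i),\quad I(U;S_j)+H(S_i|U),\quad I(U;S_i)+H(S_1,S_2|U),\quad I(U;S_j)+H(S_1,S_2|U).
\]
One may take $|\mathcal U|\le|\mathcal S_1||\mathcal S_2|$, and the same bounds on $\mathcal V_0,\mathcal V_1,\mathcal V_2$ as in Theorem~\ref{thm:main}.
\end{theorem}
\begin{IEEEproof}
Zero distortion forces $\hat S_i=S_i$. Put $U_0=U$ and $U_i=S_i$ in Theorem~\ref{thm:main}. The bound on $|\mathcal U|$ is justified at the end of Appendix~\ref{app:main}.
\end{IEEEproof}

Let $S_0$ be the G\'acs--K\"orner common part of $S_1$ and $S_2$ \cite{GK73}. The Gohari--Anantharam bound \cite[Corollary~2]{GA14}, in the form given in \cite[Theorem~2]{KC15}, is the case $U=S_0$. To see that Theorem~\ref{thm:outerI} is strictly tighter, we follow \cite{KC15} in using the Blackwell channel and the discontinuity of $H(S_0)$. An equality case replaces the appeal made there to \cite[Lemma~1]{KN09}.

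Let $\kappa=1$, and let the inputs $0,1,2$ produce $(Y_1,Y_2)=(0,0),(1,1),(0,1)$, respectively. Let $S_i=(A,B_i)$, where $A,B_1,B_2$ are independent bits with $H(A)=\log3-\frac32>0$ and $H(B_i)=\frac34$. Then $H(S_1,S_2)=\log 3$. If this source satisfied the inequalities of Theorem~\ref{thm:outerI} for $U=A$, then \eqref{eq:e} would give
\[
\log3\le I(V_0;Y_j)+H(X|V_0)=H(X)-I(V_0;X|Y_j),\qquad j=1,2.
\]
So $X$ would be uniform, and $p_{V_0|X}(\cdot|x)$ would agree at $x=0,2$ and at $x=1,2$. Thus $V_0$ would be independent of $X$, whereas \eqref{eq:a} requires $I(V_0;Y_1)\ge H(A)>0$.

The distributions $p_{V_0,V_1,V_2,X}$ with the stated alphabet sizes form a compact set. Hence all nearby sources also violate the condition, with $U$ the first bit of $S_1$. Lower $H(B_1)$ slightly, and then mix in a sufficiently small amount of the uniform distribution on $\{0,1\}^2\times\{0,1\}^2$. The resulting nearby source has $H(S_0)=0$, $H(S_i)<\log3-\frac23$, and $H(S_1,S_2)<\log3$. It satisfies the Gohari--Anantharam bound with $X$ uniform, $V_0$ constant, and $V_i=Y_i$.

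\section{Approach II: Comparison of Rate Regions}\label{sec:II}

\subsection{The Lossy Problem}

The second condition needs only Lemma~\ref{lem:source} and Marton's inner bound.

\begin{theorem}[{\cite[Theorem~5]{KC15}}]\label{thm:second}
If $(d_1,d_2)$ is achievable under bandwidth constraint $\kappa$, then some $p_{\hat S_1,\hat S_2|S}$ with $\mathbb E[w_i(S,\hat S_i)]\le d_i$, $i=1,2$, satisfies
\[
\mathcal C_{\sf in}(p_S,p_{\hat S_1,\hat S_2|S})\subseteq\kappa\,\mathcal C(p_{Y_1,Y_2|X}).
\]
\end{theorem}
\begin{IEEEproof}
Fix $p_{U_0,U_1,U_2|S}$ and a code. Apply \eqref{eq:marton} to $n$ uses of the physical channel, with input $X^n$ and auxiliary variables $U_0^m,U_1^m,U_2^m$. By Lemma~\ref{lem:source} and the equality $I(U_1^m;U_2^m|U_0^m)=mI(U_1;U_2|U_0)$, each right side is at least $m$ times its counterpart for the virtual channel with $U_0,U_1,U_2$. So every triple that satisfies \eqref{eq:marton} for the virtual channel of the code lies in $\rho\,\mathcal C(p_{Y_1,Y_2|X})$.

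Now take a limiting pair, and let $R\ne0$ satisfy \eqref{eq:marton} for its virtual channel. For $0<\theta<1$, the triple $\theta R$ satisfies \eqref{eq:marton} for the $k$th code once $k$ is large. Indeed, a constraint with positive left side now has slack, and any other constraint is one of the first three, whose right sides are nonnegative. Thus $\theta R\in(\kappa+\epsilon_k)\mathcal C(p_{Y_1,Y_2|X})$. Let $k\to\infty$ and then $\theta\to1$.
\end{IEEEproof}

\subsection{The Second Outer Bound on the Admissible Source Region}

\begin{theorem}[{\cite[Theorem~6]{KC15}}]\label{thm:outerII}
Let $p_{(S_1,S_2)}$ be admissible under bandwidth constraint $\kappa$. For any $p_{U|(S_1,S_2)}$, put $c=\min_jI(U;S_j)$. Then $\kappa\,\mathcal C(p_{Y_1,Y_2|X})$ contains every nonnegative triple with
\[
R_0\le c,\qquad R_0+R_i\le c+H(S_i|U)\quad(i=1,2),\qquad R_0+R_1+R_2\le c+H(S_1,S_2|U).
\]
\end{theorem}
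\begin{IEEEproof}
In Theorem~\ref{thm:second} we have $\hat S_i=S_i$. With auxiliary variables $U,S_1,S_2$, the right sides of \eqref{eq:marton} are $c$, $H(S_i)$, and $c+H(S_1,S_2|U)$. Finally, $c+H(S_i|U)\le H(S_i)$.
\end{IEEEproof}

\begin{corollary}[{\cite[Corollary~3]{KC15}}]
If $S_1\leftrightarrow S_0\leftrightarrow S_2$ is a Markov chain, then $p_{(S_1,S_2)}$ is admissible under bandwidth constraint $\kappa$ if and only if
\[
(H(S_0),H(S_1|S_0),H(S_2|S_0))\in\kappa\,\mathcal C(p_{Y_1,Y_2|X}).
\]
\end{corollary}
\begin{IEEEproof}
For necessity take $U=S_0$ in Theorem~\ref{thm:outerII}, and use $H(S_1,S_2|S_0)=H(S_1|S_0)+H(S_2|S_0)$.

For sufficiency, compress $S_0^m$ into the common message, and $S_i^m$ given $S_0^m$ into the $i$th private message. The extra bandwidth $\epsilon$ leaves slack in every positive rate, and a zero rate requires no message. Independent uniform cyclic shifts make the three messages jointly uniform, so a good channel code has small error probability for some fixed choice of the shifts.
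\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

Both necessary conditions of Khezeli and Chen start from the source estimate in Lemma~\ref{lem:source}. The second follows by inserting it in Marton's inner bound. The first follows because the error in single-letterizing a conditional output entropy is nonnegative and is the same at both receivers.

\appendices

\section{Proof of Lemma \ref{lem:potential}}\label{app:potential}

Write $Y_{2,q}^n=(Y_2(q),\dots,Y_2(n))$, and define
\[
Z(q)=(Y_1^{q-1},Y_{2,q+1}^n),\qquad Z=(Q,Z(Q)),\qquad V_l=(U_l^m,Z).
\]
Since the channel is memoryless, $(V_0,\dots,V_L,X,Y_1,Y_2)$ has distribution $p_{V_0,\dots,V_L|X}\,p_X\,p_{Y_1,Y_2|X}$. For $W=U^m_{\mathcal A}$, put
\[
\Delta_i(W)=H(Y_i^n|W)-\sum_{q=1}^nH(Y_i(q)|W,Z(q))=H(Y_i^n|W)-nH(Y_i|W,Z).
\]
The chain rule gives $\Delta_1(W)\ge0$, because $Z(q)$ contains $Y_1^{q-1}$.

Moreover, $\Delta_1(W)=\Delta_2(W)$. To see this, let $h_q=H(Y_1^q,Y_{2,q+1}^n|W)$. The vectors in $h_q$ and $h_{q-1}$ are $(Z(q),Y_1(q))$ and $(Z(q),Y_2(q))$, so
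\[
h_q-h_{q-1}=H(Y_1(q)|W,Z(q))-H(Y_2(q)|W,Z(q)).
\]
Sum over $q$, noting that $h_n=H(Y_1^n|W)$ and $h_0=H(Y_2^n|W)$.

Set $\phi(\mathcal A)=\Delta_1(U^m_{\mathcal A})/m$ for $\mathcal A\ne\emptyset$, and $\phi(\emptyset)=0$. For both receivers,
\begin{equation}\label{eq:shift}
H(Y_i^n|U^m_{\mathcal A})\le nH(Y_i|V_{\mathcal A})+m\phi(\mathcal A),\qquad\text{with equality if }\mathcal A\ne\emptyset.
\end{equation}
For nonempty $\mathcal A$ this is the definition of $\Delta_i$, and for $\mathcal A=\emptyset$ it is the usual bound $H(Y_i^n)\le nH(Y_i)$.

If $\mathcal B=\emptyset$, then \eqref{eq:potential} is trivial. Otherwise subtract the equality \eqref{eq:shift} for $\mathcal B$ from \eqref{eq:shift} for $\mathcal A\subseteq\mathcal B$, to get
\[
I(U^m_{\mathcal B};Y_i^n|U^m_{\mathcal A})\le nI(V_{\mathcal B};Y_i|V_{\mathcal A})+m\phi(\mathcal A)-m\phi(\mathcal B).
\]
Apply Lemma~\ref{lem:source} and divide by $m$. \hfill$\blacksquare$

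\section{Proof of Theorem \ref{thm:main}}\label{app:main}

For $\mathbf U=(U_0,U_1,U_2)$ and $\mathbf V=(V_0,V_1,V_2)$, write \eqref{eq:ten} as $\Psi(\mathbf U)\le\kappa\Phi(\mathbf V)$, an inequality between vectors in $\mathbb R_+^{10}$. Here $\Psi$ is the functional $\Phi$ evaluated on the virtual channel. One lemma therefore handles the alphabets on both sides.

\begin{lemma}\label{lem:card}
Fix $p_X$ and $p_{Y_1,Y_2|X}$. The set of all values $\Phi(\mathbf V)$ is the convex hull of the values attained with $|\mathcal V_0|,|\mathcal V_1|,|\mathcal V_2|\le|\mathcal X|$. Each of its points is attained with $|\mathcal V_0|\le|\mathcal X|+5$ and $|\mathcal V_1|,|\mathcal V_2|\le|\mathcal X|$.
\end{lemma}
\begin{IEEEproof}
Since $I(X;Y_j|V_0,V_i)=H(Y_j|V_0,V_i)-H(Y_j|X)$, the vector $\Phi(\mathbf V)$ is an affine function of the six entropies
\begin{equation}\label{eq:six}
H(Y_i|V_0),\qquad H(Y_i|V_0,V_1),\qquad H(Y_i|V_0,V_2),\qquad i=1,2.
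\end{equation}
Choose among several triples by an index independent of $X$, and append the index to $V_0$. This averages \eqref{eq:six} without enlarging $\mathcal V_1$ or $\mathcal V_2$. Hence the set of values is convex.

Given $\mathbf V$, freeze the posteriors $p(x|v_0)$ and $p(x|v_0,v_i)$ at all arguments of positive probability. Let the weight vectors $\alpha=p_{V_0}$ and $\beta_{i,v_0}=p_{V_i|V_0=v_0}$ vary over the nonnegative solutions of
\[
\sum_{v_0}\alpha(v_0)p(x|v_0)=p_X(x),\qquad\sum_{v_i}\beta_{i,v_0}(v_i)p(x|v_0,v_i)=p(x|v_0),\qquad x\in\mathcal X.
\]
Summing over $x$ shows that these are probability vectors. Every solution defines a triple, by taking $V_1$ and $V_2$ conditionally independent given $(V_0,X)$, and the entropies \eqref{eq:six} are affine in each weight vector separately.

Each weight vector ranges over its own polytope, defined by nonnegativity and $|\mathcal X|$ equations. The vertices of that polytope have at most $|\mathcal X|$ nonzero entries. Expanding all the weight vectors in vertices writes $\Phi(\mathbf V)$ as a convex combination of values of $\Phi$ at triples in which $V_0$ takes at most $|\mathcal X|$ values, as do $V_1$ and $V_2$ given each $v_0$. Relabeling $V_i$ separately for each $v_0$ preserves \eqref{eq:six} and proves the first claim.

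By the averaging construction, every value is now attained with $|\mathcal V_1|,|\mathcal V_2|\le|\mathcal X|$. Apply the support lemma to the distributions $p_{V_1,V_2,X|V_0=v_0}$, preserving $|\mathcal X|-1$ entries of $p_X$ and the six entropies. This gives $|\mathcal V_0|\le|\mathcal X|+5$.
\end{IEEEproof}

\emph{One code.} Given $p_{U_0,U_1,U_2|S}$, set $U_3=S$ and apply \eqref{eq:chain} with $L=3$ to the following chains. Each arrow is labeled by its receiver.
\[
\begin{array}{ll}
\eqref{eq:a}:&\emptyset\xrightarrow{i}\{0\}\\
\eqref{eq:b}:&\emptyset\xrightarrow{i}\{0,i\}\\
\eqref{eq:c}:&\emptyset\xrightarrow{j}\{0\}\xrightarrow{i}\{0,i\}\\
\eqref{eq:d}:&\emptyset\xrightarrow{i}\{0,i\}\xrightarrow{j}\{0,i,3\}\\
\eqref{eq:e}:&\emptyset\xrightarrow{j}\{0\}\xrightarrow{i}\{0,i\}\xrightarrow{j}\{0,i,3\}
\end{array}
\]
In the last two, use $I(V_3;Y_j|V_0,V_i)\le I(X;Y_j|V_0,V_i)$. The result is $\Psi(\mathbf U)\le\rho\Phi(\mathbf V)$. By Lemma~\ref{lem:card} we may take $\mathbf V$ on the alphabets stated in the theorem.

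\emph{The limit.} Fix a limiting pair, and then any $p_{U_0,U_1,U_2|S}$. The $k$th code gives $\Psi(\mathbf U)\le(\kappa+\epsilon_k)\Phi(\mathbf V)$ for its own virtual channel and some $p^{(k)}_{\mathbf V,X}$ on these fixed alphabets. A subsequence of $p^{(k)}_{\mathbf V,X}$ converges, and the $X$-marginal of the limit is the $p_X$ of the limiting pair. Continuity of mutual information gives \eqref{eq:ten}.

\emph{The alphabets.} By Lemma~\ref{lem:card}, the restriction on $\mathbf V$ loses nothing. Suppose that \eqref{eq:ten} can be met whenever $|\mathcal U_0|,|\mathcal U_1|,|\mathcal U_2|\le|\mathcal S|$, and let $\mathbf U$ be arbitrary. Lemma~\ref{lem:card}, applied first to the virtual channel and then to the physical one, gives
\[
\Psi(\mathbf U)=\sum_l\lambda_l\Psi(\mathbf U^{(l)})\le\kappa\sum_l\lambda_l\Phi(\mathbf V^{(l)})=\kappa\Phi(\mathbf V)
\]
for some convex weights $\lambda_l$, restricted triples $\mathbf U^{(l)}$, and triples $\mathbf V^{(l)}$ and $\mathbf V$. This proves Theorem~\ref{thm:main}. \hfill$\blacksquare$

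The same display gives $|\mathcal U|\le|\mathcal S_1||\mathcal S_2|$ in Theorem~\ref{thm:outerI}. With the posteriors $p_{(S_1,S_2)|U}$ frozen, the left sides there are affine in $\alpha=p_U$, and it suffices to expand $\alpha$ in vertices.

\begin{thebibliography}{99}

\bibitem{HC87}
T. S. Han and M. H. M. Costa, ``Broadcast channels with arbitrarily correlated sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 33, no. 5, pp. 641--650, 1987.

\bibitem{KN09}
G. Kramer and C. Nair, ``Comments on `Broadcast channels with arbitrarily correlated sources','' in \emph{Proc. IEEE ISIT}, 2009, pp. 2777--2779.

\bibitem{KLS09}
G. Kramer, Y. Liang, and S. Shamai (Shitz), ``Outer bounds on the admissible source region for broadcast channels with dependent sources,'' in \emph{Proc. Information Theory and Applications Workshop}, 2009.

\bibitem{GA14}
A. A. Gohari and V. Anantharam, ``Infeasibility proof via information state,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 10, pp. 5992--6004, 2014.

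\bibitem{KC15}
K. Khezeli and J. Chen, ``Outer bounds on the admissible source region for broadcast channels with correlated sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 9, pp. 4616--4629, 2015. Statement numbers refer to arXiv:1505.01133.

\bibitem{KC16}
K. Khezeli and J. Chen, ``A source-channel separation theorem with application to the source broadcast problem,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, no. 4, 2016; arXiv:1602.02294.

\bibitem{YLL18}
L. Yu, H. Li, and W. Li, ``Distortion bounds for source broadcast problems,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018; arXiv:1601.05661.

\bibitem{NEG07}
C. Nair and A. El Gamal, ``An outer bound to the capacity region of the broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, no. 1, pp. 350--355, 2007.

\bibitem{KM77}
J. K\"orner and K. Marton, ``Images of a set via two channels and their role in multi-user communication,'' \emph{IEEE Trans. Inf. Theory}, vol. 23, no. 6, pp. 751--761, 1977.

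\bibitem{CK11}
I. Csisz\'ar and J. K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge Univ. Press, 2011.

\bibitem{Kramer11}
G. Kramer, ``Teaching IT: An identity for the Gelfand--Pinsker converse,'' \emph{IEEE Inf. Theory Soc. Newsletter}, vol. 61, no. 4, 2011.

\bibitem{Nair11}
C. Nair, ``A note on outer bounds for broadcast channel,'' arXiv:1101.0640, 2011.

\bibitem{Marton79}
K. Marton, ``A coding theorem for the discrete memoryless broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, no. 3, pp. 306--311, 1979.

\bibitem{GP80}
S. I. Gelfand and M. S. Pinsker, ``Capacity of a broadcast channel with one deterministic component,'' \emph{Probl. Inf. Transm.}, vol. 16, no. 1, pp. 17--25, 1980.

\bibitem{EGK11}
A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.

\bibitem{GK73}
P. G\'acs and J. K\"orner, ``Common information is far less than mutual information,'' \emph{Probl. Control Inf. Theory}, vol. 2, pp. 149--162, 1973.

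\end{thebibliography}
\end{document}
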